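\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Aut{\mathrm{Aut}}
\def\Stab{\mathrm{Stab}}
\def\Leb{\mathrm{Leb}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\begin{document}
\title{Ornstein's theorem on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a closed transitive group of automorphisms of an infinite, connected, locally finite graph. It is called {\em Ornstein} if i.i.d.\ labelings of the vertices with equal Shannon entropy are always $\Gamma$-equivariantly isomorphic.

We prove that $\Gamma$ is Ornstein if and only if every nontrivial i.i.d.\ labeling almost surely has trivial stabilizer. In particular, entropy classifies i.i.d.\ processes on a regular tree under the full automorphism group. If $\Gamma$ is not unimodular, then all i.i.d.\ labelings with trivial stabilizer are isomorphic, whatever their entropies.
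\end{abstract}

\section{Introduction}

Throughout, $\cG$ is an infinite, connected, locally finite graph with vertex set $V$, and $\Gamma\le\Aut(\cG)$ is transitive on $V$ and closed under pointwise convergence. Probability spaces are assumed to be standard. Given a probability space $(K,\kappa)$, the group acts on $(K^V,\kappa^V)$ by $\gamma x(v)=x(\gamma^{-1}v)$. We call this action the {\em Bernoulli shift} with {\em base} $\kappa$ and denote it by $\kappa^V$. It is {\em nontrivial} if the Shannon entropy $H(\kappa)$ is positive. It is {\em free} if $\Stab(x)=\{\gamma\in\Gamma:\gamma x=x\}$ is trivial for a.e.\ $x$. An {\em isomorphism} of Bernoulli shifts is a measure space isomorphism that commutes a.e.\ with each element of $\Gamma$. A group and its closure give the same notion of isomorphism, so nothing is lost by taking $\Gamma$ closed.

The classical case is $\Gamma=V=\Z$. There, Kolmogorov \cite{Ko58} showed that $H(\kappa)$ is an isomorphism invariant, and Ornstein \cite{Or70a,Or70b} showed that it is the only one.

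\begin{thm}[Ornstein]\label{thm:ornstein}
If $H(\kappa)=H(\lambda)\in[0,\infty]$, then the shift actions of $\Z$ on $(K^\Z,\kappa^\Z)$ and $(L^\Z,\lambda^\Z)$ are isomorphic.
\end{thm}

For a countably infinite group acting on itself, the corresponding statement is now known in full. Stepin \cite{St75} showed that it passes from a subgroup to the whole group, and Ornstein and Weiss \cite{OW87} proved it for amenable groups. Bowen \cite{Bo12} proved it for all groups when neither base consists of two atoms, and Seward \cite{Se22} removed this restriction. Kolmogorov's theorem extends to sofic groups \cite{Bo10,KL11}.

In probability, maps between processes on a graph are usually required to commute with all automorphisms of the graph (see \cite{Ba05,Ly17}). Vertex stabilizers are then often uncountable, and the results above do not provide such maps, even on a regular tree. Meyerovitch and Spinka \cite{MS22}, who constructed entropy-efficient finitary codings on amenable graphs, asked for which permutation groups entropy is a complete invariant of i.i.d.\ processes. Adapting Stepin's term, they call $\Gamma$ {\em Ornstein} if $H(\kappa)=H(\lambda)$ implies that $\kappa^V$ and $\lambda^V$ are isomorphic. We determine the Ornstein groups among the transitive automorphism groups of graphs.

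\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is Ornstein.
\item Any two Bernoulli shifts with finite bases of equal entropy are isomorphic.
\item Every nontrivial Bernoulli shift is free.
\end{enumerate}
\end{thm}

Our second theorem concerns the other half of their question, the invariance of entropy.

\begin{thm}\label{thm:nonuni}
If $\Gamma$ is not unimodular, then every free Bernoulli shift is isomorphic to the Bernoulli shift with base $([0,1],\Leb)$.
\end{thm}

Together, the two theorems show that entropy is never a complete invariant for a non-unimodular group. On the positive side, recall that $\cG$ is {\em sofic} if there is a sequence of finite graphs in which, for each $r$, the proportion of vertices whose rooted $r$-ball is isomorphic to that of $\cG$ tends to $1$. For such a graph entropy is an invariant of $\Aut(\cG)$-equivariant isomorphism, by a standard argument that we recall in Lemma \ref{lem:sofic}. Hence:

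\begin{cor}\label{cor:sofic}
Let $\cG$ be sofic and $\Gamma=\Aut(\cG)$. Entropy is a complete invariant of Bernoulli shifts if and only if every nontrivial Bernoulli shift is free.
\end{cor}

Freeness says that a random coloring is {\em distinguishing} in the sense of graph theory \cite{Le13,ILS20}, and it is often easy to check.

\begin{cor}
Let $\cG$ be the regular tree of degree at least $3$. If $\Gamma=\Aut(\cG)$, then $\kappa^V$ and $\lambda^V$ are isomorphic if and only if $H(\kappa)=H(\lambda)$. If $\Gamma$ is the stabilizer of an end (the automorphism group of the grandparent graph), then all nontrivial Bernoulli shifts are isomorphic.
\end{cor}

\begin{proof}
We check freeness by the known argument with distinct spheres (see \cite{ILS20}). It suffices to treat the base $\{0,1\}$ with weights $1-p,p$, where $0<p<1$. Fix $u\ne v$. If an automorphism fixes $x$ and sends $u$ to $v$, then for each $n$ the $n$-spheres about $u$ and $v$ contain equally many $1$'s. The two spheres are different sets, so this has probability at most $\max(p,1-p)$. Along a sparse sequence of $n$ these events are independent. Hence a.s.\ there is no such automorphism.

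The tree is sofic because there are finite regular graphs of large girth. The stabilizer of an end is transitive and not unimodular. Now apply Corollary \ref{cor:sofic} and Theorem \ref{thm:nonuni}.
\end{proof}

The graph is {\em amenable} if $\inf|\partial F|/|F|=0$, where $F$ ranges over nonempty finite sets of vertices and $\partial F$ is the set of edges leaving $F$. In this case the criterion becomes purely combinatorial.

\begin{cor}
Let $\cG$ be amenable and $\Gamma=\Aut(\cG)$. Entropy is a complete invariant of Bernoulli shifts if and only if every nontrivial automorphism moves infinitely many vertices.
\end{cor}

\begin{proof}
An amenable transitive graph is sofic. An automorphism of finite support fixes a random two-coloring with positive probability. If no nontrivial one exists, then all nontrivial Bernoulli shifts are free by Lemma \ref{lem:amenable}.
\end{proof}

For a general $\Gamma$, the absence of finitely supported elements is not enough. Let $V$ be the set of pairs $(e,i)$, where $e$ is an edge of the $3$-regular tree and $i\in\Z/2\Z$. Join $(e,i)$ to $(f,j)$ when $e$ and $f$ are adjacent edges. Let $\Gamma$ be generated by the automorphisms of the tree and the maps $(e,i)\mapsto(e,i+1_C(e))$, where $C$ is a set of edges with even degree at every vertex. Each nontrivial element of $\Gamma$ moves infinitely many points. However, if $\kappa$ has an atom of mass greater than $1/\sqrt2$, then a.s.\ the tree contains a bi-infinite path $C$ along which $x(e,0)=x(e,1)$. So $\kappa^V$ is not free, and $\Gamma$ is not Ornstein.

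We do not treat permutation groups that preserve no connected locally finite graph, or the finitary version of the question in \cite{MS22}. Nor do we decide when entropy is an invariant for a general unimodular $\Gamma$, a problem that includes the case of non-sofic finitely generated groups.

The proofs rest on the idea of \cite{Bo12}: hold a factor fixed, use an element of its full group to arrange the coordinates in lines, and apply the isomorphism theory of $\Z$ along the lines. This use of full groups goes back to \cite{RW00}. In \cite{Bo12,Se22} the fixed factor is common to two Bernoulli shifts and is read off from single coordinates or from cosets of a subgroup. On a tree, a two-atom base offers nothing of this kind. Instead, we use markers, in the spirit of \cite{KS79}, to extract from one shift a small independent Bernoulli shift. We then use that small shift to relocate the places it was extracted from, so that what remains is a product over disjoint balls. For the converse, we show that an Ornstein group has free Bernoulli shifts of arbitrarily small entropy.

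\section{Preliminaries}

Fix $o\in V$. Let $d$ be the graph metric and $\Delta$ the degree. We write $B(v,r)$ and $S(v,r)$ for balls and spheres, and $B(F,r)$ for the $r$-neighborhood of a set $F$. Put $b_r=|B(o,r)|$, so that $b_{r+s}\le b_rb_s$. An {\em $\epsilon$-percolation} is a random set that contains each vertex independently with probability $\epsilon$.

The group $\Gamma$ is locally compact, and the vertex stabilizers $\Gamma_v$ are compact and open. A {\em system} is a Borel action of $\Gamma$ preserving a probability measure. A factor map between systems agrees a.e.\ with a map that is exactly equivariant on an invariant conull set \cite[Appendix B]{Zi84}. Consequently isomorphisms preserve stabilizers a.e., and a system with a free factor is free. Bernoulli shifts and their factors are ergodic.

\subsection{Entropy}

The entropy $H(\kappa)$ is the supremum of $-\sum_i\kappa(P_i)\log\kappa(P_i)$ over finite measurable partitions $\{P_i\}$ of $K$. It is infinite unless $\kappa$ is purely atomic, and it is additive over finite or countable products. Every value in $[0,\infty)$ is the entropy of a finite base. The next lemma is the usual sofic counting argument (compare \cite{Bo10,KL11}). It is needed only for the corollaries.

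\begin{lem}\label{lem:sofic}
Let $\cG$ be sofic and $\Gamma=\Aut(\cG)$. If $\kappa^V$ and $\lambda^V$ are isomorphic, then $H(\kappa)=H(\lambda)$.
\end{lem}

\begin{proof}
Let $x\in K^V$ and $y\in L^V$ correspond under the isomorphism, and let $\xi$ be a finite-valued function on $L$. By symmetry it suffices to show that $H(\xi_*\lambda)\le H(\kappa)$.

Fix $\eta>0$. By martingale convergence there are a radius $r$, a finite-valued function $\alpha$ on $K$, and a $\Gamma_o$-invariant function $f$ of $(\alpha(x(v)))_{v\in B(o,r)}$ that equals $\xi(y(o))$ with probability greater than $1-\eta$. Likewise there is a $\Gamma_o$-invariant function $g$ of $y|_{B(o,r')}$, for some $r'$, that equals $\alpha(x(o))$ with probability greater than $1-\eta/b_r$ and has entropy at most $H(\kappa)+\eta$. By compactness there is an $R$ such that each automorphism of the rooted ball $B(o,R)$ agrees on $B(o,r+r')$ with an element of $\Gamma_o$. So $f$ and $g$ can be evaluated unambiguously at any vertex of a finite graph whose $R$-ball is isomorphic to $B(o,R)$.

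Label the approximating finite graphs independently with law $\lambda$. Apply $g$ and then $f$, using fixed default values at the other vertices. At a vertex with the correct $(R+r)$-ball, the result equals $\xi$ of the original label with probability at least $1-2\eta$. Subadditivity of entropy and Fano's inequality give $H(\xi_*\lambda)\le H(\kappa)+o(1)$ as $\eta\to0$.
\end{proof}

\subsection{Mass transport}

Let $m(v)$ be the left Haar measure of $\Gamma_v$, normalized by $m(o)=1$. The ratio $m(v)/m(u)$ is invariant under the diagonal action, and $\Gamma$ is unimodular if and only if $m\equiv1$. The mass transport principle \cite{BLPS99} states that every diagonally invariant $f:V\times V\to[0,\infty]$ satisfies
\begin{equation}\label{eq:mtp}
\sum_v f(o,v)=\sum_v f(v,o)\,m(v).
\end{equation}

An {\em equivariant set} over a system $W$ is a measurable map $w\mapsto A(w)\subset V$ with $A(\gamma w)=\gamma A(w)$. Its {\em density} is $\delta(A)=\P(o\in A(w))$. Equivariant bijections between such sets are defined in the same way. Suppose that $\Gamma$ is unimodular and that $A$ consists of one vertex from each member of an equivariant family of disjoint $n$-element sets. Then (\ref{eq:mtp}) shows that $n\delta(A)$ is the probability that the family covers $o$. In particular $\delta(A)$ does not depend on the choice of representatives.

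\subsection{Measured equivalence relations}

Let $\cR$ be a countable Borel equivalence relation on a probability space $(\Omega,\omega)$. Assume it is {\em nonsingular}, meaning that null sets have null saturations. Two sets are {\em equivalent} if, modulo null sets, there is a Borel bijection between them with graph in $\cR$. Such bijections from $\Omega$ to itself form the {\em full group}. We need the following classical facts. See \cite{KM04} and \cite[Theorem 3.5]{Ke10} for the first, and \cite{HO81} for the second.

\begin{thm}\label{thm:relations}
Suppose that $\cR$ is ergodic and has infinite classes.
\begin{enumerate}
\item If $\cR$ preserves $\omega$, then sets of equal measure are equivalent, and the full group contains an element almost all of whose orbits are infinite.
\item If $\cR$ preserves no $\sigma$-finite measure equivalent to $\omega$, then any two sets of positive measure are equivalent.
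\end{enumerate}
In both cases $\omega$ is non-atomic.
\end{thm}

Let $W$ be a system. Since $\Gamma_o$ is compact, the orbit space $\Omega=\Gamma_o\backslash W$ is standard Borel. Give it the quotient measure $\omega$ and a Borel linear order. For $w\in W$ and $v=\gamma o$, the {\em name} of $v$ is
$$n_w(v)=\Gamma_o\gamma^{-1}w\in\Omega.$$
It has law $\omega$, and $n_{\gamma w}(\gamma v)=n_w(v)$ for all $\gamma$ and $v$. Two vertices have the same name if and only if they lie in one orbit of $\Stab(w)$. So over a free system all names are distinct. They can then be used to order a finite set of vertices, or to choose a vertex from it, equivariantly.

\begin{lem}\label{lem:sets}
Let $W$ be a free ergodic system. An equivariant set over $W$ has equivariant subsets of every smaller density. Moreover:
\begin{enumerate}
\item Suppose $\Gamma$ is unimodular. Then equivariant sets of equal density are in equivariant bijection. Every equivariant set has an equivariant permutation with only infinite orbits. For each $r$ there is an equivariant set of density at least $1/b_r$ whose points are at mutual distances greater than $r$.
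\item Suppose $\Gamma$ is not unimodular. Then any two equivariant sets of positive density are in equivariant bijection.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cR$ be the relation on $\Omega$ with classes $n_w(V)$, $w\in W$. It is nonsingular and ergodic, and its classes are infinite. Through the injections $n_w$, equivariant sets correspond to subsets of $\Omega$, density corresponds to $\omega$, and equivariant bijections correspond to bijections with graph in $\cR$. By (\ref{eq:mtp}), the Radon--Nikodym cocycle of $\cR$ takes the value $m(v)/m(u)$ at $(n_w(v),n_w(u))$.

If $\Gamma$ is unimodular then $\cR$ preserves $\omega$. The first two claims in (1) follow by applying Theorem \ref{thm:relations}(1) to $\cR$ and its restrictions. For the third, join $n_w(u)$ to $n_w(v)$ when $0<d(u,v)\le r$. A Borel graph of bounded degree has a Borel maximal independent set \cite{KST99}. The corresponding equivariant set meets $B(o,r)$ a.s., so its density is at least $1/b_r$.

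Now let $m(v)\ne1$ for some $v$. If $h:\Omega\to(0,\infty)$ were the density of an invariant measure, then $m(v)h(n_w(v))=h(n_w(o))$ a.s. The law of $h$ would then be a probability measure on $(0,\infty)$ invariant under multiplication by $m(v)$, which is impossible. So Theorem \ref{thm:relations}(2) applies. The statement about subsets holds because $\omega$ is non-atomic.
\end{proof}

\section{Independent extensions}

Let $W$ be a system, $A_1,\dots,A_k$ equivariant sets over $W$, and $(K_i,\kappa_i)$ probability spaces. Form a new system by sampling $w\in W$ and then attaching a label of law $\kappa_i$ to each vertex of $A_i(w)$, for each $i$, all labels being independent given $w$. We call this an {\em independent extension} of $W$. When $k=1$ we denote it by $W[A_1,\kappa_1]$. Its {\em mean entropy} is $\sum_i\delta(A_i)H(\kappa_i)$, where $0\cdot\infty=0$. For example, $W[V,\kappa]=W\times\kappa^V$.

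The first step in the next proof is the argument of \cite{Bo12}, with Ornstein's theorem in place of its relative version, as in \cite{Se22}.

\begin{lem}\label{lem:key}
Let $\Gamma$ be unimodular and let $W$ be free and ergodic. Any two independent extensions of $W$ with the same mean entropy are isomorphic.
\end{lem}

\begin{proof}
We use two operations, both of which leave $w$ unchanged.

The first is {\em recoding}. Let $A$ be an equivariant set and let $H(\kappa)=H(\lambda)$. By Lemma \ref{lem:sets} there is an equivariant permutation $T_w$ of $A(w)$ with infinite orbits. Let $\phi:K^\Z\to L^\Z$ be an isomorphism given by Theorem \ref{thm:ornstein}. For $x\in K^{A(w)}$ define
$$y(v)=\phi\big((x(T_w^iv))_{i\in\Z}\big)(0),\qquad v\in A(w).$$
On each $T_w$-orbit this map is a copy of $\phi$. Distinct orbits carry independent labels, so $x\mapsto y$ is an isomorphism from $\kappa^{A(w)}$ to $\lambda^{A(w)}$. The map $(w,x)\mapsto(w,y)$ is equivariant because $T_w$ is. Thus $W[A,\kappa]\cong W[A,\lambda]$.

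The second is {\em moving}. If $\delta(A)=\delta(A')$, then carrying the labels along an equivariant bijection gives $W[A,\kappa]\cong W[A',\kappa]$.

Suppose $\delta(A)=1/n$, and choose $\kappa'$ with $nH(\kappa')=H(\kappa)$. Partition $V$ into $n$ equivariant sets of density $1/n$. Recode the labels on $A$ to have law $(\kappa')^n$, and move their $i$-th coordinates to the $i$-th set. This shows that $W[A,\kappa]\cong W[V,\kappa']$.

Now consider any independent extension, with mean entropy $h$. Partition each $A_i$ into at most countably many equivariant sets whose densities are reciprocals of integers, and treat each piece as above. The result is $W[V,\tau]$, where $\tau$ is a finite or countable product with $H(\tau)=h$. One more recoding shows that the isomorphism class depends only on $h$.
\end{proof}

\section{Switches}\label{sec:switches}

In this section we write a free Bernoulli shift as an independent extension of a free factor. Until Lemma \ref{lem:split}, we assume that $\kappa$ has at least two atoms, and we name two of them $0$ and $1$.

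A {\em block} is a class of the equivalence relation $B(u,1)=B(v,1)$ on $V$. (On a tree, blocks are single vertices.) For a block $Q$ put $Q^+=B(v,1)$, where $v\in Q$. The group permutes the blocks transitively, each block is a clique, and $Q^+$ determines $Q$. Also $Q\subsetneq Q^+$, because $\cG$ is infinite and connected.

For $x\in K^V$ define $x^-\in K^V$ as follows: whenever $Q^+$ is a connected component of $\{v:x(v)=1\}$, change the labels on $Q^+\setminus Q$ to $0$. The label $x^-(v)$ depends only on $x|_{B(v,3)}$. Call a block $Q$ a {\em switch} if $x^-=1$ on $Q$ and $x^-=0$ on $B(Q,4)\setminus Q$. Whether $v$ lies in a switch depends only on $x|_{B(v,7)}$. Let $p>0$ be the probability that it does.

Let $Q$ be a switch. The configurations $x$ and $x^-$ differ only on sets $P^+\setminus P$, where $P$ is a block on which $x^-=1$. If $P\ne Q$, then $P$ misses $B(Q,4)$, so $P^+$ misses $B(Q,3)$. Therefore $x=1$ on $Q$, $x=0$ on $B(Q,3)\setminus Q^+$, and $x$ is constantly $0$ or constantly $1$ on $Q^+\setminus Q$. This constant is the {\em state} of the switch.

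Let $w$ be obtained from $x$ by setting all states to $0$, and let $W$ be the resulting factor of $\kappa^V$. Let $\sigma$ be the probability measure on $\{0,1\}$ with $\sigma(i)$ proportional to $\kappa(\{i\})^{|Q^+\setminus Q|}$.

\begin{lem}\label{lem:states}
Changing the states of any family of switches does not change $x^-$. In particular, $w$ determines $x^-$ and the set of switches. Given $w$, the states are independent with law $\sigma$.
\end{lem}

\begin{proof}
The change replaces some components of $\{x=1\}$ of the form $Q$ by $Q^+$, or conversely, and leaves all other components as they were. A block is never of the form $P^+$, since it has fewer elements. So $x^-$ is unchanged. It follows that the fiber over $w$ consists of all assignments of states to the switches.

Fix a block $Q$. Changing its state from $0$ to $1$ is a bijection between two events that multiplies $\kappa^V$ by $\sigma(1)/\sigma(0)$. Hence the state of $Q$ has law $\sigma$, conditionally on $w$ and on all the other states.
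\end{proof}

The factor $W$ may have symmetries that $\kappa^V$ lacks. The next lemma limits them.

\begin{lem}\label{lem:finite}
Almost surely all orbits of $\Stab(x^-)$ in $V$ are finite. Hence the same holds for its subgroups $\Stab(w)$ and $\Stab(x)$.
\end{lem}

\begin{proof}
Let $N_j(v)$ be the number of $1$'s of $x^-$ on $S(v,j)$. We first find constants $c<1$ and $C$ such that
\begin{equation}\label{eq:anti}
\sup_n\P(N_j(o)=n)\le\min\big(c,\;C|S(o,j)|^{-1/2}\big)\qquad(j\ge0).
\end{equation}
Choose $I\subset S(o,j)$ with mutual distances at least $3$ and $|I|\ge|S(o,j)|/b_2$. Call $u\in I$ {\em loose} if $x(u)\in\{0,1\}$ and all neighbors of $u$ have label $0$. The number $\ell$ of loose vertices is binomial with parameters $|I|$ and some fixed $q>0$.

Condition on the set of loose vertices and on all other labels. Changing a loose label from $0$ to $1$ only adds a singleton component to $\{x=1\}$, so it increases $N_j(o)$ by one. Thus $N_j(o)$ is a constant plus a binomial variable with $\ell$ trials and a fixed nondegenerate success probability. Its largest atom is $O((\ell+1)^{-1/2})$, and is bounded away from $1$ when $\ell\ge1$. Since $\P(\ell\ge1)\ge q$ and $\E[(\ell+1)^{-1}]\le1/(q|I|)$, we obtain (\ref{eq:anti}).

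Let $a_r$ be the largest atom of the law of $(N_j(o))_{j\le r}$. Let $s_r=\max_{j\le r}|S(o,j)|$, attained at $j_0$. The variables $N_0(o),N_7(o),N_{14}(o),\dots$ are independent. If $j_0\ge21$, then the four largest multiples $j$ of $7$ with $j\le j_0$ satisfy $|S(o,j)|\ge\Delta^{-27}s_r$. Use the second bound in (\ref{eq:anti}) for these four and the first bound for the other multiples of $7$. This gives
$$a_r\le C'c^{r/7}s_r^{-2}.$$
If $j_0<21$ then $s_r\le b_{21}$, so the same estimate holds after enlarging $C'$.

When $d(o,u)\in\{2r+7,2r+8\}$, the vectors $(N_j(o))_{j\le r}$ and $(N_j(u))_{j\le r}$ are independent. They coincide if $u\in\Stab(x^-)o$. There are at most $b_8b_r^2\le b_8(r+1)^2s_r^2$ vertices $u$ at these distances. Therefore
$$\E\,|\Stab(x^-)o|\le b_6+b_8C'\sum_{r\ge0}(r+1)^2c^{r/7}<\infty.$$
By transitivity the same is true at every vertex.
\end{proof}

\begin{lem}\label{lem:split}
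Every free Bernoulli shift $\kappa^V$ is isomorphic to a system $W'[A,\beta]$, where $W'$ is free and ergodic, $\delta(A)>0$ and $H(\beta)>0$.
\end{lem}

\begin{proof}
Suppose first that $\kappa$ has a non-atomic part $K_1$ of positive measure. As a measure space, $K_1\cong K_1\times[0,1]$. So we may take $W'=\kappa^V$, $A(x)=x^{-1}(K_1)$ and $\beta=\Leb$.

Otherwise $\kappa$ has at least two atoms. Call an orbit of $\Stab(w)$ on the set of switches a {\em packet}. Packets can be read off from names, so they depend measurably on $w$. They are finite by Lemma \ref{lem:finite}. Fix $k$ such that packets of $k$ switches occur with positive probability. Call such a packet {\em hidden} if its $k$ switches all have the same state.

Let $W'$ be the factor that records $w$, the set of hidden packets, and the states of all switches outside the hidden packets. Suppose $\gamma$ fixes these data. Then $\gamma\in\Stab(w)$, so $\gamma$ maps each packet to itself. States are constant on hidden packets, so $\gamma$ preserves all states, and hence $\gamma x=x$. Thus $W'$ is free.

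Let $A$ consist of one vertex from each hidden packet, chosen using the names of $W'$. By Lemma \ref{lem:states}, the common states of the hidden packets are conditionally independent given $W'$. Their law $\beta$ has $\beta(i)$ proportional to $\sigma(i)^k$. Hence $\kappa^V\cong W'[A,\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuni}]
Write $\kappa^V\cong W'[A,\beta]$ as in Lemma \ref{lem:split}. By Lemma \ref{lem:sets} we can partition $A$ into infinitely many equivariant sets of positive density, and each of them is in equivariant bijection with $V$. Carrying the labels along these bijections gives
$$\kappa^V\cong W'\times(\beta^\N)^V\cong W'\times\Leb^V.$$
The bases $\Leb$, $\Leb\times\Leb$ and $\kappa\times\Leb$ are isomorphic measure spaces. Therefore
\[\kappa^V\cong W'\times\Leb^V\times\Leb^V\cong\kappa^V\times\Leb^V\cong\Leb^V.\qedhere\]
\end{proof}

\section{Ornstein groups}

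\begin{lem}\label{lem:extract}
Let $\Gamma$ be unimodular and let $\kappa^V$ be free. There is an $\eta\in(0,H(\kappa))$ with the following property. If $\zeta^V$ is free, $H(\zeta)<\eta$ and $H(\tau)=H(\kappa)-H(\zeta)$, then $\kappa^V\cong\zeta^V\times\tau^V$.
\end{lem}

\begin{proof}
Put $Z=\zeta^V$. Suppose first that $\kappa$ has a non-atomic part. The first case of Lemma \ref{lem:split}, followed by Lemma \ref{lem:key}, gives
$$\kappa^V\cong\kappa^V\times\Leb^V\cong\Leb^V\cong Z\times\Leb^V.$$
Since $H(\tau)=\infty$, Lemma \ref{lem:key} over $Z$ finishes this case.

Now let $\kappa$ be purely atomic, and keep the notation $W,W',A,\beta,\sigma,p,k$ of Section \ref{sec:switches}. Let $t=p/|Q|$, where $Q$ is any block. This is the density of a set of representatives for the switches. Choose $\eta\in(0,H(\kappa))$ smaller than both $\delta(A)H(\beta)$ and $pH(\sigma)/b_{14}$. We apply Lemma \ref{lem:key} three times, over $W'$, over $W\times Z$ and over $Z$.

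{\em Step 1.} Choose $\rho$ with $H(\rho)=\delta(A)H(\beta)-H(\zeta)$. By Lemma \ref{lem:key} over $W'$,
$$\kappa^V\cong W'[A,\beta]\cong W'\times Z\times\rho^V.$$
Call the last system $X$. Its factor $W\times Z$ is free because $Z$ is, and it is ergodic because it is a factor of a Bernoulli shift.

Using the names of $W\times Z$, choose representatives for the switches and packets, and order each packet. Then $X$ is an independent extension of $W\times Z$ with three kinds of labels:
\begin{itemize}
\item a label of law $\rho$ at each vertex;
\item a label of law $\sigma$ for each switch whose packet does not have size $k$;
\item for each packet of size $k$, a label whose law is obtained from the product measure $\sigma^k$ by identifying the two constant words.
\end{itemize}
The last law has entropy $kH(\sigma)-\pi H(\beta)$, where $\pi=\sigma(0)^k+\sigma(1)^k$. Representatives of the packets of size $k$ have density $\delta(A)/\pi$. So the mean entropy of $X$ over $W\times Z$ is
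$$H(\rho)+tH(\sigma)-\delta(A)H(\beta)=tH(\sigma)-H(\zeta).$$

{\em Step 2.} Put $s=H(\zeta)/(pH(\sigma))$, so that $0<s<1/b_{14}$. By Lemma \ref{lem:sets} there is an equivariant set $D$ over $Z$, of density $s$, whose points are at mutual distances greater than $14$. For $(x,z)\in\kappa^V\times Z$, let $y$ be obtained from $x$ by setting to $0$ the state of every switch that meets $D(z)$. Let $Y$ be the factor of $\kappa^V\times Z$ consisting of the pairs $(y,z)$.

By Lemma \ref{lem:states}, knowing $(y,z)$ is the same as knowing $(w,z)$ and the states of the switches that miss $D(z)$. So $Y$ is an independent extension of $W\times Z$. A switch contains at most one point of $D(z)$, and $w$ is independent of $z$. Hence representatives of the switches that meet $D(z)$ have density $sp$. The mean entropy of $Y$ over $W\times Z$ is therefore
$$(t-sp)H(\sigma)=tH(\sigma)-H(\zeta).$$
By Lemma \ref{lem:key}, $X\cong Y$.

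{\em Step 3.} The balls $B(v,7)$ with $v\in D(z)$ are disjoint. Outside them $y=x$. Inside each of them, $y$ is a function of the restriction of $x$ to that ball. Let $\kappa_*$ be the image of $\kappa^{B(o,7)}$ under the map that resets the state of the block of $o$ if this block is a switch. Then
$$H(\kappa_*)=b_7H(\kappa)-pH(\sigma).$$

For $v\in D(z)$, the elements of $\Gamma$ that send $o$ to $v$ induce finitely many bijections from $B(o,7)$ to $B(v,7)$. Choose one equivariantly, using the names of $Z$. With these identifications $Y$ is an independent extension of $Z$. It has labels of law $\kappa_*$ on $D$ and labels of law $\kappa$ outside the balls. Its mean entropy is
$$sH(\kappa_*)+(1-sb_7)H(\kappa)=H(\kappa)-H(\zeta),$$
both sides being infinite if $H(\kappa)$ is. By Lemma \ref{lem:key}, $Y\cong Z\times\tau^V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (3)$\Rightarrow$(1)]
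Let $H(\kappa)=H(\lambda)$. We may assume that this number is positive, so that both shifts are free. If $\Gamma$ is not unimodular, apply Theorem \ref{thm:nonuni}. If it is unimodular, choose $\zeta$ with positive entropy so small that Lemma \ref{lem:extract} applies to both $\kappa$ and $\lambda$. The shift $\zeta^V$ is free by (3). For $\tau$ of entropy $H(\kappa)-H(\zeta)$ we get $\kappa^V\cong\zeta^V\times\tau^V\cong\lambda^V$.
\end{proof}

\section{Free shifts of small entropy}

It remains to show that the Ornstein property forces freeness. For a base $\kappa$ let
$$\theta(\kappa)=\P(\text{some element of }\Stab(x)\text{ moves }o).$$
This is an isomorphism invariant of $\kappa^V$. It vanishes exactly when $\kappa^V$ is free, and $\theta(\kappa\times\lambda)\le\theta(\kappa)$.

Say that $\Gamma$ is {\em sparsely determined} if, for every $\epsilon\in(0,1)$, the pointwise stabilizer of an $\epsilon$-percolation is a.s.\ trivial. We show that such a group has free Bernoulli shifts of small entropy. The amenable case is a counting argument in the style of \cite{RS98}.

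\begin{lem}\label{lem:amenable}
Let $\cG$ be amenable. Assume either that $\Gamma$ is sparsely determined, or that $\Gamma=\Aut(\cG)$ and $\Gamma$ has no nontrivial element of finite support. Then every nontrivial Bernoulli shift is free.
\end{lem}

\begin{proof}
Let $F$ run through a sequence of finite connected sets containing $o$ with $|\partial F|/|F|\to0$. Such sets exist because $|F|$ and $|\partial F|$ are additive over components and $\Gamma$ is transitive. Necessarily $|F|\to\infty$.

We claim that for each $\epsilon\in(0,1)$, all sufficiently late $F$ contain sets $P$ and $F'$ such that
\begin{equation}\label{eq:pins}
|P|+|F\setminus F'|\le\epsilon|F|,\quad\text{and the pointwise stabilizer of $P$ fixes $F'$ pointwise.}
\end{equation}

Suppose $\Gamma$ is sparsely determined, and let $\Pi$ be an $(\epsilon/4)$-percolation. The pointwise stabilizers of $\Pi\cap B(o,r)$ are eventually compact and decrease to the trivial group. So they eventually lie in the open group $\Gamma_o$. Choose $r$ for which this has probability at least $1-\epsilon/4$. Put $P=\Pi\cap F$, and let $F'$ be the set of points of $F$ fixed by the pointwise stabilizer of $P$. Then
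$$\E\big(|P|+|F\setminus F'|\big)\le\epsilon|F|/2+b_r|\partial F|,$$
and (\ref{eq:pins}) follows.

Under the second assumption, let $P$ be the set of vertices of $F$ with a neighbor outside $F$, and let $F'=F$. The union $U$ of the finite components of $V\setminus P$ is finite and contains $F\setminus P$. If $\gamma$ fixes $P$ pointwise then it preserves $U$. The map that equals $\gamma$ on $U$ and the identity elsewhere is then an automorphism of finite support. So $\gamma$ fixes $U$ pointwise, and again (\ref{eq:pins}) holds.

Every nontrivial Bernoulli shift has a nontrivial two-point Bernoulli factor. So let $\kappa$ have two atoms, and suppose that $\theta=\theta(\kappa)>0$. With probability at least $\theta/2$, at least $\theta|F|/2$ vertices of $F$ have a nontrivial $\Stab(x)$-orbit. The group $\Stab(x)$ is compact by Lemma \ref{lem:finite}, and a Haar random element moves each of these vertices with probability at least $1/2$. Choose $r_0$ such that $\Stab(x)o\subset B(o,r_0)$ with probability at least $1-\theta/4$. Then the following event has probability at least $\theta/4$:
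\begin{equation}\label{eq:event}
\text{some $\gamma\in\Stab(x)$ with $d(o,\gamma o)\le r_0$ moves at least $\theta|F|/4$ points of $F$.}
\end{equation}

Fix $R\ge1$ and $0<\epsilon<\theta/8$. Take $F$ late enough that (\ref{eq:pins}) holds and $|B(F,R)|\le2|F|$. Let $N\ni o$ be a maximal subset of $F$ with mutual distances greater than $2R$. Then $|N|\le2|F|/b_R$. Since $F$ is connected, we can list $N\cup P$, starting at $o$, so that each later point is within distance $4R+1$ of an earlier one. The elements $\gamma$ with $d(o,\gamma o)\le r_0$ therefore have at most $b_{r_0}b_R^{5(|N|+|P|)}$ restrictions to $P$. By (\ref{eq:pins}), they have at most this many restrictions to $F'$.

If $\gamma$ is as in (\ref{eq:event}), then it moves at least $\theta|F|/8$ points $v\in F'$. Each pair $\{v,\gamma v\}$ meets at most two others, so we can select $\theta|F|/24$ disjoint pairs. The two labels in a given pair agree with probability $c=\sum_i\kappa(\{i\})^2<1$. Hence (\ref{eq:event}) has probability at most
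$$b_{r_0}\Big(b_R^{\,5(2/b_R+\epsilon)}\,c^{\theta/24}\Big)^{|F|}.$$
If we choose $R$ large and then $\epsilon$ small, this tends to $0$ along the sequence. This contradicts $\theta>0$.
\end{proof}

The non-amenable case uses the fact that infinite percolation clusters can contain a percolation of positive density. This phenomenon is studied in \cite{RS23}; we prove the version we need directly.

\begin{lem}\label{lem:nonamenable}
Let $\cG$ be non-amenable and $\Gamma$ sparsely determined. Then there are free Bernoulli shifts with finite bases of arbitrarily small entropy.
\end{lem}

\begin{proof}
The labeling will be a pair $(x_1,x_2)$ of independent i.i.d.\ labelings. Let $x_1$ be two-valued, with positive entropy as small as we please. By Lemma \ref{lem:finite} there is an $r_0$ such that the events
$$E_v=\{\Stab(x_1)v\subset B(v,r_0)\}$$
have a common positive probability. Approximating them by events that depend on balls of a fixed radius shows that the covariance of $E_u$ and $E_v$ tends to $0$ as $d(u,v)\to\infty$. By Chebyshev's inequality, any given infinite set of vertices a.s.\ contains a $v$ for which $E_v$ holds.

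There is a $c>0$ with $|B(F,1)|\ge(1+c)|F|$ for all finite $F$. For small $\epsilon>0$, put $k=\lceil8/\epsilon\rceil$ and let $L$ be the least integer with $(1+c)^L\ge k+1$. By Hall's marriage theorem there are injections $\phi_0,\dots,\phi_k:V\to V$ with disjoint ranges, each moving vertices by at most $L$. They need not be equivariant.

Put $r=r_0+2L$ and $n=8b_r^2$. Let $\Pi$ be an $\epsilon$-percolation, and let $\ell$ be an independent i.i.d.\ labeling, uniform on $\{1,\dots,n\}$. Define $x_2=\ell$ on $\Pi$ and $x_2=0$ elsewhere. Since $\log n=O(\log(1/\epsilon))$, the base entropy of $x_2$ tends to $0$ with $\epsilon$. We show that $(x_1,x_2)$ a.s.\ has trivial stabilizer.

Let $C$ be the set of $v$ such that $\ell(u)=\ell(v)$ for some $u\in B(v,r)\setminus\{v\}$. We claim that $C$ can be coupled to lie inside a $(1/2)$-percolation. Enumerate the pairs of distinct vertices at distance at most $r$, and process them in order. Skip a pair if both of its vertices already belong to successful pairs. Otherwise test it, and call it {\em successful} if its two labels agree. Then $C$ is the union of the successful pairs.

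When a pair is tested, one of its vertices $u$ has so far been involved only in unsuccessful tests. Given the history and all other labels, $\ell(u)$ is uniform on a set of at least $n-b_r$ values. So each test succeeds with conditional probability at most $2/n$. The successful pairs can therefore be coupled inside a family that contains each pair independently with probability $2/n$. Generate this family by tossing one coin for each end of each pair, with heads probability $\sqrt{2/n}=1/(2b_r)$, and keeping the pairs with two heads. The vertices that receive a head are independent, and each has probability at most $1/2$. This proves the claim.

It follows that, in a coupling independent of $x_1$, the set $O=\Pi\setminus C$ contains two independent $(\epsilon/4)$-percolations $O_1$ and $O_2$. Let $J$ be the set of $v\in O_1$ for which there is an infinite sequence in $O_2$ with
$$v_0=\phi_0(v),\qquad v_{i+1}\in\{\phi_1(v_i),\dots,\phi_k(v_i)\}.$$
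The vertices $\phi_{i_j}\cdots\phi_{i_1}\phi_0(v)$, for $v\in V$, $j\ge0$ and $i_1,\dots,i_j\ge1$, are all distinct. Indeed the $\phi_i$ are injective with disjoint ranges, so the indices can be read backwards until the first $0$. Thus different $v$ use disjoint $k$-ary trees. Since $k\epsilon/4>1$, the set $J$ is a percolation with positive parameter.

For each $v\in J$ take the lexicographically first such sequence. It is independent of $x_1$, so a.s.\ $E_{v_i}$ holds for some $i$. Now let $\gamma$ fix $(x_1,x_2)$. Suppose that $d(u,\gamma u)\le r_0$ and that $u'\in O$ is within distance $L$ of $u$. Then $d(u',\gamma u')\le r$, and $\gamma u'$ has the same nonzero label as $u'$. Since $u'\notin C$, this forces $\gamma u'=u'$. Starting from $u=v_i$ and moving back along the sequence, we conclude that $\gamma v=v$. So $\gamma$ fixes $J$ pointwise. As $\Gamma$ is sparsely determined, $\gamma$ is trivial.
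\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). Assume (2). Then there is a function $\Theta$ with $\theta(\kappa)=\Theta(H(\kappa))$ for all finite bases $\kappa$. Taking products of bases shows that $\Theta$ is non-increasing.

Moreover $\Theta(h)\to0$ as $h\to\infty$. To see this, take the product of a fixed nontrivial two-point base with the uniform base on $n$ points. The orbit of $o$ under the stabilizer of the first labeling is finite by Lemma \ref{lem:finite}. With probability tending to $1$ as $n\to\infty$, the second label of $o$ occurs nowhere else on this orbit.

Fix $\epsilon\in(0,1)$, and let $\kappa_n$ have one atom of mass $1-\epsilon$ and $n$ atoms of mass $\epsilon/n$. The vertices that carry one of the latter $n$ labels form an $\epsilon$-percolation $\Pi$. The pointwise stabilizer of $\Pi$ preserves the labeling. Since $H(\kappa_n)\to\infty$,
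$$\P(\text{the pointwise stabilizer of $\Pi$ moves $o$})\le\Theta(H(\kappa_n))\longrightarrow0.$$
So $\Gamma$ is sparsely determined. By Lemmas \ref{lem:amenable} and \ref{lem:nonamenable}, $\Theta$ vanishes at arbitrarily small positive numbers. Being non-increasing, it vanishes on $(0,\infty)$. Thus every nontrivial Bernoulli shift with a finite base is free. Every nontrivial Bernoulli shift has such a factor, and (3) follows.
\end{proof}

\end{document}
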